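\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TG}{\mathbb{T}_\Gamma}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\s}{\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\nb}{\nabla}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
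\newcommand{\Al}{\mathcal{A}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Ol}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Well- and ill-posedness for derivative fNLS on flat tori]
{Well- and ill-posedness of derivative fractional nonlinear Schr\"odinger equations on rational and generic flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 11J83}
\keywords{fractional Schr\"odinger equation; flat tori; well-posedness; non-existence; small divisors}

\begin{abstract}
We study the equation $\dt u+i(-\Delta)^{\al/2}u=F(u,\nb u)$ on flat tori of any dimension $d$.
We determine all smooth nonlinearities for which the Cauchy problem is well-posed in Sobolev spaces of high regularity.
This is done on every torus for $1<\al<4$, and for all $\al>1$ both on rational tori and on almost every torus.
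A criterion of this kind was known on the circle for $\al\ge2$.
In higher dimensions, the answer depends on the arithmetic of the torus.
On rational tori there is a single criterion for all $\al\ge 2$.
On almost every torus the criterion changes at $\al=d+2$ and again at $\al=d+3$, and between these values it is a quadratic condition on the nonlinearity.
When the criterion fails and $F$ is real-analytic, generic initial data admit no solution in either time direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&\dt u+iD^\al u=F(u,\nb u),\\
&u|_{t=0}=\phi
\end{aligned}
\right.
\label{fNLS}
\end{equation}
for a complex-valued function $u$ on the flat torus $\TG:=\R^d/2\pi\G^*$.
Here $\G\subset\R^d$ is a lattice and $\G^*$ is its dual, so that the characters of $\TG$ are $e^{ik\cdot x}$ with $k\in\G$.
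We assume that $\al>1$ and set $D^\al:=(-\Delta)^{\al/2}$.
The function $F=F(\zeta,\omega)$ is smooth in the real and imaginary parts of $(\zeta,\omega)\in\C\times\C^d$.
Our aim is to decide for which $F$ the problem \eqref{fNLS} is well-posed.

On Euclidean space, local smoothing compensates for the derivative in a large class of nonlinearities \cite{KPV}.
A torus has no such effect, and $F$ has to satisfy a condition in the spirit of Mizohata \cite{Miz}.
For $\al=2$ on the standard torus, Chihara \cite{Chi} characterized the well-posed linear equations.
He also constructed unique solutions to \eqref{fNLS} when $\Im F_\omega(u,\nb u)$ is the gradient of a function of $u$, and he gave ill-posed examples.
On the circle, Kondo and Okamoto \cite{KO1} proved for $\al=2$ and polynomial $F$ that well-posedness is equivalent to
\begin{equation}
\int \Im F_\omega(\psi,\partial_x\psi)\,dx=0\quad\text{for all }\psi .
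\label{oneD}
\end{equation}
Kato, Kondo, and Okamoto \cite{KKO} showed that \eqref{oneD} remains the criterion for every $\al>2$.
The case $\al=2$ on the line is settled in \cite{KO2}.
For related classifications and non-existence theorems on the circle, see \cite{KiTs,TaTs,Tsu}.
To our knowledge, no criterion for \eqref{fNLS} was available for $d\ge2$ or for $\al<2$.

We fix the following terminology.

\begin{definition}
Let $s>\frac d2+2$.
A \emph{solution} on a compact interval $I\ni0$ is a function $u\in L^\infty(I;H^s(\TG))$ that satisfies \eqref{fNLS} in the sense of distributions.
We call \eqref{fNLS} \emph{well-posed} in $H^s(\TG)$ if for each $\rho>0$ there is $T>0$ with the following properties.
Each $\phi$ with $\|\phi\|_{H^s}\le\rho$ has exactly one solution on $[-T,T]$.
This solution belongs to $C([-T,T];H^s(\TG))$, and it depends continuously on $\phi$ in that space.
\end{definition}

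Let $F_\omega$ and $F_{\cj\omega}$ be the $\C^d$-valued Wirtinger derivatives of $F$. We write
\[
a[\psi]:=F_\omega(\psi,\nb\psi)=r[\psi]+ib[\psi],\qquad c[\psi]:=F_{\cj\omega}(\psi,\nb\psi),
\]
where $r[\psi]$ and $b[\psi]$ are real vector fields.
For $l\in\G$, we define a quadratic form on $\R^d$ by
\begin{equation}
q_l[\psi](\xi):=\Re\Big(\big(\xi\cdot\ft{r[\psi]}(l)\big)\,\cj{\big(\xi\cdot\ft{b[\psi]}(l)\big)}\Big).
\label{defq}
\end{equation}
Four conditions on $F$ will occur. Each is required for all $\psi\in C^\infty(\TG)$.
\begin{enumerate}
\item[(C0)] $b[\psi]=0$.
\item[(C1)] $b[\psi]$ is the gradient of a function on $\TG$.
\item[(C2)] $\int b[\psi]\,dx=0$, and $q_l[\psi](\ta)=0$ for all $l\in\G\setminus\{0\}$ and $\ta\perp l$.
\item[(C3)] $\int b[\psi]\,dx=0$.
\end{enumerate}
Each condition implies the next one.
For $d=1$, the last three coincide with \eqref{oneD}.
For $d\ge2$, all four are different, as the examples below show.

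Write $\G=B\Z^d$ and let $G=B^TB$ be the Gram matrix.
We call $\G$ \emph{rational} if a positive multiple of $G$ has rational entries.
``Almost every $\G$'' refers to the Lebesgue measure on positive definite matrices $G$.
Set
\[
s_1:=\frac d2+\max(\al,2),\qquad s_2:=\frac{3d}2+\al+1 .
\]
Our main results are the next three theorems.

\begin{theorem}
\label{thm:all}
Let $d\ge1$, let $\G$ be any lattice, and let $s>s_1$.
\begin{enumerate}
\item[(i)] For $1<\al<2$, \eqref{fNLS} is well-posed in $H^s(\TG)$ if and only if {\rm(C0)} holds.
\item[(ii)] For $2\le\al<4$, it is well-posed if and only if {\rm(C1)} holds.
\item[(iii)] For $\al\ge4$, {\rm(C1)} is sufficient and {\rm(C3)} is necessary.
If $\G$ is rational, then {\rm(C1)} is also necessary.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:ae}
Let $d\ge2$. There is a set of lattices of full measure, independent of $\al$, $s$, and $F$, on which the following hold.
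\begin{enumerate}
\item[(i)] For $2\le\al\le d+2$ and $s>s_1$, \eqref{fNLS} is well-posed in $H^s(\TG)$ if and only if {\rm(C1)} holds.
\item[(ii)] For $d+2<\al\le d+3$ and $s>s_2$, it is well-posed if and only if {\rm(C2)} holds.
\item[(iii)] For $\al>d+3$ and $s>s_2$, it is well-posed if and only if {\rm(C3)} holds.
\end{enumerate}
\end{theorem}

Thus, for $d\ge 2$, the criterion is as follows.
\begin{center}
\small
\begin{tabular}{c|cccc}
 & $1<\al<2$ & $2\le\al\le d+2$ & $d+2<\al\le d+3$ & $\al>d+3$\\ \hline
rational $\G$ & (C0) & (C1) & (C1) & (C1)\\
almost every $\G$ & (C0) & (C1) & (C2) & (C3)
\end{tabular}
\end{center}
In every case, the ill-posedness is a failure of existence.

\begin{theorem}
\label{thm:non}
In any of the cases of Theorems \ref{thm:all} and \ref{thm:ae}, suppose that the necessary condition fails.
Then there is a nonempty open set $U\subset H^s(\TG)$ such that the data $\phi\in U$ that have a solution on $[0,T]$ or on $[-T,0]$, for some $T>0$, form a meagre set.
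If $F$ is real-analytic, one can take $U=H^s(\TG)$.
\end{theorem}

Arithmetic properties of a flat torus are known to affect the long-time behavior of small solutions; see, for instance, \cite{BC,FM}.
Here they decide whether a local solution exists at all, however large $s$ is.

We illustrate the conditions for $d\ge2$. Let $e_1$ be the first coordinate vector.
\begin{enumerate}
\item[(a)] For $F=|\nb u|^2$, we have $b[\psi]=-\nb\Im\psi$.
So (C1) holds and (C0) fails. On every torus, the equation is well-posed exactly when $\al\ge2$.

\item[(b)] For $F=i(\partial_1u)^2+2i|\partial_1u|^2$, we have $r=0$ and $b[\psi]=4(\partial_1\Re\psi)e_1$.
So (C2) holds and (C1) fails. On almost every torus, the equation is well-posed exactly when $\al>d+2$.

\item[(c)] For $F=|\partial_1u|^2$, we have $a[\psi]=(\partial_1\cj\psi)e_1$, and (C3) holds.
Take $\psi=(1+i)\cos(l\cdot x)$ with $l$ neither parallel nor orthogonal to $e_1$. Then $b=-r$, and (C2) fails.
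On almost every torus, the equation is well-posed exactly when $\al>d+3$.
On a rational torus, the equations in (b) and (c) are ill-posed for every $\al>1$.

\item[(d)] Let $d=2$ and consider the differential equation
\[
\dt u-i\Delta^3u=|\partial_1u|^2 .
\]
On the square torus, generic data in $H^s$ have no solution for $s>7$.
On the torus with $G=\left(\begin{smallmatrix}1&\sqrt2\\ \sqrt2&3\end{smallmatrix}\right)$, taken from \cite{BC}, the equation is well-posed for $s>10$.
See Remark \ref{rem:ex}.
\end{enumerate}

\begin{remark}
We have not optimized $s_1$ and $s_2$.
For $d=1$ and $\al>2$, the range of $s$ in \cite{KKO} is larger than ours.
For $\al=2$, the sufficiency of (C1) is essentially the result of \cite{Chi}.
For $\al\ge4$, our results do not give a criterion on every torus.
On an irrational rectangular torus, for instance, we only know in general that (C1) is sufficient and (C3) is necessary.
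By Theorem \ref{thm:ae} with $d=2$, the bound $4$ in Theorem \ref{thm:all} (ii) cannot be increased.
\end{remark}

The thresholds can be read off from a system of two modes.
The derivatives $v$ of a solution satisfy
\[
\dt v+iD^\al v=a\cdot\nb v+c\cdot\nb\cj v+(\text{terms of order zero}).
\]
Consider two frequencies $k,j$ of size $N$. Put $m=k+j$, and keep $l=k-j$ fixed.
If we freeze the coefficients and retain only the interaction of these modes, we obtain the matrix
\[
i\begin{pmatrix}-|k|^\al&\beta_+\\ \beta_-&-|j|^\al\end{pmatrix},
\qquad \beta_\pm=\tfrac12\,m\cdot\ft a(\pm l)=O(N).
\]
Its growth rate is $|\Im(\dl^2/4+\beta_+\beta_-)^{1/2}|$, where
\[
\dl=|k|^\al-|j|^\al,\qquad |\dl|\sim N^{\al-2}|m\cdot l|.
\]
On a rational torus, $\dl$ vanishes for infinitely many $m$.
On almost every torus, the smallest values of $|\dl|$ are about $N^{\al-d-1}$.
If $|\dl|\ll N$, the growth rate can be of order $N$, and this leads to (C1).
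If $|\dl|\gg N$, the rate is about $|q_l(m)|/|\dl|$, which can be of order $N^{d+3-\al}$.
This second-order effect leads to (C2), and it disappears for $\al>d+3$.

For the well-posedness under (C1), we use a pseudodifferential gauge transformation of the type introduced by Doi \cite{Doi}.
It sums the correction terms of the modified energy in \cite{KKO}.
For $\al>d+2$ on almost every torus, we show that the resonant clusters have at most two elements, and we diagonalize the linearized equation up to a bounded error.
Related normal forms for self-adjoint perturbations on flat tori appear in \cite{BLM,FM}.
The removal of the term $c\cdot\nb\cj v$ by dispersion is as in \cite{MR}.

For the non-existence, we use the Baire category theorem, as Kondo and Okamoto \cite{KO2} do on the line.
Wave packets are not adequate for large $\al$, because they spread around the torus before they have time to grow.
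Instead, we take weak limits near a high frequency on the time scale $1/N$.
If all data in a ball have solutions with a common bound, then every limiting operator generates a bounded semigroup.
When (C1) fails, a small oscillating perturbation of the data destroys this property.
The necessity of (C2) is seen only on a longer time scale, and we deduce it from the diagonalization.

Section \ref{sec:pre} contains the analytic, algebraic, and Diophantine preliminaries.
The sufficiency statements are proved in Section \ref{sec:wp}.
Section \ref{sec:non} proves Theorem \ref{thm:non}, and with it the necessity statements.

We end the introduction with our notation.
The measure on $\TG$ has total mass one, $\ft f(k)=\int fe^{-ik\cdot x}dx$, and $\|\cdot\|$ is the $L^2$ norm.
The dot product is bilinear.
We write $\jb k=(1+|k|^2)^{1/2}$ and $L^\infty_TX=L^\infty([0,T];X)$. For $\s\ge0$, set
\[
\|f\|_{\Al^\s}:=\sum_{l\in\G}\jb l^\s|\ft f(l)| .
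\]
The space $\Al^\s$ is an algebra, and $H^s\subset\Al^\s$ for $s>\s+\frac d2$.
The matrix of an operator $P$ is defined by $\ft{Pv}(k)=\sum_jP_{kj}\ft v(j)$.
We use Schur's test without further mention: if $|P_{kj}|\le\mathfrak p(k-j)$, then $\|P\|_{L^2\to L^2}\le\|\mathfrak p\|_{\ell^1}$.
Constants may depend on $d$, $\al$, $\G$, $F$, and the Sobolev indices.

\section{Preliminary estimates}
\label{sec:pre}

\subsection{The linearized equation}

Let $\s>\frac d2+2$ and $s'\ge\s$. For a smooth function $\mathcal G$, we have Moser's estimate
\begin{equation}
\|\mathcal G(\psi,\nb\psi)\|_{H^{s'-1}}\le C(\|\psi\|_{H^\s})(1+\|\psi\|_{H^{s'}}).
\label{moser}
\end{equation}
Moreover, $\psi\mapsto\mathcal G(\psi,\nb\psi)$ is Lipschitz from bounded sets of $H^\s$ to $H^{\s-1}$.
See \cite[Chapter 3]{Tay}.
In particular, the conditions (C0)--(C3) extend to $\psi\in H^\s$.

For $0\le\eps\le1$, we consider the regularized equation
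\begin{equation}
\dt u+iD^\al u-\eps\Delta u=F(u,\nb u).
\label{reg}
\end{equation}
If $u$ solves \eqref{reg} and $\|u\|_{L^\infty_TH^\s}\le R$, then $\dt u$ is bounded in $H^{\s-\max(\al,2)}$.
By interpolation, for $\s'<\s$ there is $\vartheta>0$ such that
\begin{equation}
\|u(t)-u(t')\|_{H^{\s'}}\le C(R)|t-t'|^\vartheta .
\label{holder}
\end{equation}
We always use this continuous representative.
By the Arzel\`a--Ascoli theorem, a sequence of such solutions with $\eps_n\to0$ has a subsequence that converges in $C([0,T];H^{\s'})$.
The limit solves \eqref{reg} with $\eps=0$ and satisfies the same bound.

\begin{lemma}
\label{lem:lin}
Let $u\in L^\infty_TH^{s'}$ solve \eqref{reg} with $\|u\|_{L^\infty_TH^\s}\le R$, and let $\ta$ be a unit vector.
Then $v=\jb D^{s'-1}\ta\cdot\nb u$ satisfies
\begin{equation}
\dt v+iD^\al v-\eps\Delta v=a\cdot\nb v+c\cdot\nb\cj v+f
\label{lin}
\end{equation}
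with $a=a[u]$, $c=c[u]$, and $\|f(t)\|\le C(R)(1+\|u(t)\|_{H^{s'}})$.
\end{lemma}

\begin{proof}
Put $u_\ta=\ta\cdot\nb u$. By the chain rule,
\begin{equation}
\ta\cdot\nb F(u,\nb u)=a\cdot\nb u_\ta+c\cdot\nb\cj{u_\ta}+F_\zeta u_\ta+F_{\cj\zeta}\cj{u_\ta}.
\label{chain}
\end{equation}
The last two terms are estimated by \eqref{moser}.
For $\varrho\ge1$, we have $|\jb k^\varrho-\jb j^\varrho|\les\jb{k-j}\jb j^{\varrho-1}+\jb{k-j}^\varrho$. Young's inequality gives
\[
\|[\jb D^\varrho,\varphi]g\|\les\|\varphi\|_{\Al^1}\|g\|_{H^{\varrho-1}}+\|\varphi\|_{H^\varrho}\|g\|_{\Al^0}.
\]
Apply this with $\varrho=s'-1$ to the first two terms in \eqref{chain}, and use \eqref{moser}.
\end{proof}

\subsection{The gradient condition}

Write $\zeta=\zeta^1+i\zeta^2$, $\omega=p^1+ip^2$, and $\psi=\psi^1+i\psi^2$ with real components.
We regard $a=F_\omega$ and $b=\Im F_\omega$ as functions of $(\zeta,p^1,p^2)$.
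For $\nu=1,2$, let $a_{p^\nu}$ and $b_{p^\nu}$ be their $d\times d$ Jacobian matrices with respect to $p^\nu$.

\begin{lemma}
\label{lem:alg}
The following are equivalent.
\begin{enumerate}
\item[(a)] {\rm(C1)} holds.
\item[(b)] {\rm(C3)} holds, and $b_{p^1}$, $b_{p^2}$ are multiples of the identity at every point.
\item[(c)] There is $\Phi\in C^\infty(\C;\R)$ such that $b[\psi]=\nb(\Phi(\psi))$ for all $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (c) implies (a). Assume (a). Then (C3) holds.
Fix $\psi(0)$ and $\nb\psi(0)$, and add $e\otimes e$ to the Hessian of $\psi^\nu$ at $0$, where $e\in\R^d$.
The Jacobian matrix of $x\mapsto b[\psi](x)$ at $0$ changes by $(b_{p^\nu}e)\otimes e$, and it has to remain symmetric.
Hence every $e$ is an eigenvector of $b_{p^\nu}$, which gives (b).

Assume (b), and write $b_{p^\nu}=\varphi_\nu I$. We claim that $\varphi_\nu$ depends only on $\zeta$.
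The component $b_n$ depends on $p^1,p^2$ only through their $n$-th components, and so does $\varphi_\nu=\partial b_n/\partial p^\nu_n$.
If $d\ge2$, two different values of $n$ give the claim.
If $d=1$, the first variation of (C3) is $b_{\zeta^\nu}[\psi]=\partial_x(b_{p^\nu}[\psi])$.
The claim follows by varying $\partial_x^2\psi$ at one point.

Therefore $b=b_0(\zeta)+\varphi_1(\zeta)p^1+\varphi_2(\zeta)p^2$.
Testing (C3) on constants gives $b_0=0$.
Now test it on $\psi(x)=\Psi(l\cdot x)$, where $l\in\G\setminus\{0\}$ and $\Psi$ is any smooth $2\pi$-periodic curve in $\C$.
We find that $\varphi_1d\zeta^1+\varphi_2d\zeta^2$ has zero integral along $\Psi$.
So this form is exact, which is (c).
\end{proof}

\subsection{Diophantine estimates}

We say that $\G$ has the property $(\mathrm R_\al)$ if, for every $l\in\G\setminus\{0\}$ and every unit vector $\ta\perp l$, there are $m_n\in\G$ such that
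\begin{equation}
|m_n|\to\infty,\qquad \frac{m_n}{|m_n|}\to\ta,\qquad |m_n|^{\al-3}\,m_n\cdot l\to0 .
\label{Ral}
\end{equation}

\begin{lemma}
\label{lem:R}
If $\al<4$, or if $\G$ is rational, then $(\mathrm R_\al)$ holds.
\end{lemma}

\begin{proof}
Fix $l$. By a diagonal argument, the set of $\ta$ for which \eqref{Ral} can be achieved is closed.
For $p\in\G\setminus\R l$, put $\xi=p\cdot l/|l|^2$.
The directions of the vectors $p-\xi l$ are dense in the unit sphere of $l^\perp$, so it suffices to treat these directions.
Dirichlet's theorem gives integers $n_1,n_2$ with $n_2\to+\infty$ and $|n_2\xi-n_1|\le1/n_2$.
If $\G$ is rational, then $\xi$ is rational and we can take $n_2\xi=n_1$.
The vectors $m=n_2p-n_1l$ satisfy $m/n_2\to p-\xi l$ and $m\cdot l=|l|^2(n_2\xi-n_1)$.
This proves \eqref{Ral}.
\end{proof}

\begin{lemma}
\label{lem:D}
Let $d\ge2$. Almost every $\G$ has the following properties.
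\begin{enumerate}
\item[(D1)] For every $l\in\G\setminus\{0\}$ and every unit vector $\ta\perp l$, there are $m_n\in l+2\G$ such that
$|m_n|\to\infty$, $m_n/|m_n|\to\ta$, and $|m_n|^{d-1}m_n\cdot l\to0$.
\item[(D2)] For every $\eta>0$, we have $|m\cdot l|\ges_\eta(|m||l|)^{1-d-\eta}$ for all $m,l\in\G\setminus\{0\}$.
\item[(D3)] For every $\eta>0$ and all but finitely many $k\in\G$, at most one $l\in\G\setminus\{0\}$ satisfies
\begin{equation}
|l|^4\le3|k|,\qquad|(2k+l)\cdot l|\le|k|^{2-d-\eta}|l|^{-d-1}.
\label{D3}
\end{equation}
\end{enumerate}
In particular, almost every $\G$ has the property $(\mathrm R_\al)$ for all $\al\le d+2$.
\end{lemma}

\begin{proof}
We identify $\G$ with $\Z^d$, so that $m\cdot l$ becomes $m^TGl$.
It suffices to consider rational $\eta$, and $G$ in a compact set of positive definite matrices.
The length of a lattice vector is then comparable to that of its coordinate vector.

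(D1) We use the correspondence between Diophantine approximation and diagonal flows \cite{Dani}.
Fix $l\in\Z^d\setminus\{0\}$.
Let $\Lambda\subset SL_d(\Z)$ be the subgroup of matrices congruent to $I$ modulo $2$, and let
\[
A_t:=\operatorname{diag}(e^{-t},\dots,e^{-t},e^{(d-1)t}).
\]
By Moore's theorem \cite{Moore}, an unbounded one-parameter subgroup of $SL_d(\R)$ acts ergodically on the finite-volume space $SL_d(\R)/\Lambda$.
By the ergodic theorem, for almost every $h\in SL_d(\R)$, the orbit $A_th\Lambda$ visits each nonempty open set at arbitrarily large times $t$.
Fix such an $h$, let $y^T$ be its last row, and let $\xi\ne0$ satisfy $y^T\xi=0$.

For any neighborhood $O$ of $h\xi$, the set
\[
\{h'\Lambda: h'(l+2\Z^d)\cap O\neq\emptyset\}
\]
is well defined and open. It is nonempty because $SL_d(\R)$ acts transitively on $\R^d\setminus\{0\}$.
Hence there are $t_n\to\infty$ and $m_n\in l+2\Z^d$ with $A_{t_n}hm_n\to h\xi$.
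The last coordinate of $h\xi$ is zero, so
\[
e^{-t_n}m_n\to\xi,\qquad e^{(d-1)t_n}y^Tm_n\to0 .
\]
The map $h\mapsto y$ is a submersion onto $\R^d\setminus\{0\}$.
Thus, for almost every $y$, such sequences exist for all $\xi\ne0$ with $y^T\xi=0$.
Since $G\mapsto Gl$ is a surjective linear map, we may take $y=Gl$ for almost every $G$.

(D2) The number $m^TGl$ is the Hilbert--Schmidt product of $G$ with $m\odot l:=\frac12(ml^T+lm^T)$, and
\begin{equation}
2^{-1/2}|m||l|\le|m\odot l|\le|m||l|
\label{odot}
\end{equation}
for all real vectors $m,l$.
So the set of $G$ with $|m^TGl|\le(|m||l|)^{1-d-\eta}$ has measure $O((|m||l|)^{-d-\eta})$.
This is summable in $m$ and $l$, and each equation $m^TGl=0$ defines a null set.
The Borel--Cantelli lemma gives (D2).

(D3) Suppose first that \eqref{D3} holds for $l=te$ and $l'=t'e$, where $e$ is a unit vector.
Then $2k\cdot e+t$ and $2k\cdot e+t'$ are both $O(|k|^{-\eta})$.
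Since $\G$ is discrete, $l=l'$ when $k$ is large.

Now let $l,l'\in\Z^d$ be linearly independent, with $|l|,|l'|\les|k|^{1/4}$.
They span a parallelogram of area at least one.
By \eqref{odot}, the matrices $2k\odot l$ and $2k\odot l'$ span a parallelogram of area at least $2|k|^2$.
Adding $l\odot l$ and $l'\odot l'$ to them changes this area by $O(|k|^{7/4})$.
Hence, for large $k$, the set of $G$ for which both $l$ and $l'$ satisfy \eqref{D3} has measure
\[
\les|k|^{-2}\,|k|^{2(2-d-\eta)}\,|l|^{-d-1}|l'|^{-d-1}.
\]
This is summable in $k,l,l'$, because $2d-2+2\eta>d$.
The Borel--Cantelli lemma gives (D3).
\end{proof}

\section{Well-posedness}
\label{sec:wp}

In this section we prove the following statement, which contains all sufficiency assertions in Theorems \ref{thm:all} and \ref{thm:ae}.

\begin{theorem}
\label{thm:wp}
The problem \eqref{fNLS} is well-posed in $H^s(\TG)$ for $s>s_*$ in each of the following cases.
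\begin{enumerate}
\item[(i)] $\al>1$, {\rm(C0)} holds, and $s_*=s_1$.
\item[(ii)] $\al\ge2$, {\rm(C1)} holds, and $s_*=s_1$.
\item[(iii)] $d\ge2$, $d+2<\al\le d+3$, {\rm(D2)}, {\rm(D3)}, and {\rm(C2)} hold, and $s_*=s_2$.
\item[(iv)] $d\ge2$, $\al>d+3$, {\rm(D2)} and {\rm(C3)} hold, and $s_*=s_2$.
\end{enumerate}
\end{theorem}

The function $\cj{u(-t)}$ solves \eqref{fNLS} with the nonlinearity $-\cj{F(\cj\zeta,\cj\omega)}$.
This replaces $r[\psi]$ and $b[\psi]$ by $-r[\cj\psi]$ and $b[\cj\psi]$, and so it preserves each of (C0)--(C3).
It is therefore enough to work on $[0,T]$, and we assume $T\le1$.

\subsection{Energy estimates}

We first study \eqref{lin} as a linear equation, with $0\le\eps\le1$, $a=r+ib$, and $f\in L^\infty_TL^2$.
Our goal is the estimate
\begin{equation}
\|v(t)\|\le C\Big(\|v(0)\|+\int_0^t\|f(t')\|dt'\Big),\qquad 0\le t\le T,
\label{energy}
\end{equation}
with $C$ independent of $\eps$.
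The coefficients will be bounded by a constant $K$, uniformly in time, and all constants in this subsection and the next may depend on $K$.
We write $\Ol$ for any function whose $L^2$ norm at time $t$ is $\les\|v(t)\|+\|f(t)\|$.
If $a$ and $c$ are bounded in $\Al^1$, then Duhamel's formula gives
\begin{equation}
\|v(t)\|_{H^{-1}}\les\|v(0)\|+\int_0^t(\|v\|+\|f\|)dt'.
\label{weak}
\end{equation}

\begin{lemma}
\label{lem:gauge}
Let $\|a\|_{\Al^1}+\|c\|_{\Al^1}\le K$.
Assume either that $b=0$, or that $\al\ge2$ and $b=\nb\Phi$ for a real function $\Phi(t,x)$ with $\|\Phi\|_{\Al^\al}+\|\dt\Phi\|_{L^\infty}\le K$.
Then every solution $v\in L^\infty_TH^1$ of \eqref{lin} satisfies \eqref{energy}.
\end{lemma}

\begin{proof}
If $b=0$, we take $P=I$ and go directly to \eqref{eqw}. In the other case, set
\[
h(\xi):=\frac1\al\jb\xi^{2-\al},\qquad E^\pm(t,x,\xi):=e^{\pm h(\xi)\Phi(t,x)},\qquad P^\pm_{kj}:=\ft{E^\pm}(k-j,j),
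\]
where the Fourier transform is taken in $x$. We abbreviate $E=E^+$ and $P=P^+$.
Expanding the exponential, we find at each time a sequence $\mathfrak p\ge0$ with $\sum_l\jb l^\al\mathfrak p(l)\les1$ such that
\begin{equation}
\begin{aligned}
&|\ft{E^\pm}(l,\xi)|+\jb\xi|\nb_\xi\ft{E^\pm}(l,\xi)|\le\mathfrak p(l),\\
&|\ft{E^\pm}(l,\xi)|\le h(\xi)\mathfrak p(l)\quad\text{if }l\ne0 .
\end{aligned}
\label{symb}
\end{equation}
Thus $P^\pm$ are bounded on $H^\s$ for $|\s|\le\al$.
The operators $[\nb,P]$ and $\dt P=(\dt\Phi)Ph(D)$ are bounded on $L^2$, and $[\Delta,P]$ is bounded from $L^2$ to $H^{-1}$.
Since $E$ is real and even in $\xi$, we have $P\cj v=\cj{Pv}$.

By \eqref{symb},
\[
|\ft{E^\pm}(l,j')-\ft{E^\pm}(l,j)|\les\mathfrak p(l)\jb{j'-j}\jb j^{-1}.
\]
For $\varphi\in\Al^1$, we have
\begin{align*}
[P,\varphi]_{kj}&=\sum_{j'}\big(\ft E(k-j',j')-\ft E(k-j',j)\big)\ft\varphi(j'-j),\\
(P^-P-I)_{kj}&=\sum_{j'}\big(\ft{E^-}(k-j',j')-\ft{E^-}(k-j',j)\big)\ft E(j'-j,j).
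\end{align*}
Both operators are therefore bounded from $H^{-1}$ to $L^2$. In particular,
\begin{equation}
\|v\|\les\|Pv\|+\|v\|_{H^{-1}} .
\label{coer}
\end{equation}
Taylor's formula gives
\[
|j+l|^\al-|j|^\al=\al\jb j^{\al-2}j\cdot l+O(\jb j^{\al-2}\jb l^\al).
\]
Combining this with the second line of \eqref{symb} and $\nb_xE=hbE$, we obtain
\[
i[D^\al,P]_{j+l,j}=j\cdot\ft{bE}(l,j)+O(\jb l^\al\mathfrak p(l)).
\]
That is, $i[D^\al,P]v=-ib\cdot P\nb v+\Ol$.
On the other hand, $P(a\cdot\nb v)=(r+ib)\cdot P\nb v+\Ol$.
The terms containing $b$ cancel, and $w=Pv$ satisfies
\begin{equation}
\dt w+iD^\al w-\eps\Delta w=r\cdot\nb w+c\cdot\nb\cj w-\eps[\Delta,P]v+\Ol .
\label{eqw}
\end{equation}

We have $w\in L^\infty_TH^1$, so the energy identity follows by summing over the Fourier modes. Integration by parts gives
\[
\Re\int(r\cdot\nb w+c\cdot\nb\cj w)\cj w\,dx=-\frac12\Re\int\big(|w|^2\dv r+\cj w^2\dv c\big)dx .
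\]
Hence
\begin{align*}
\frac12\frac d{dt}\|w\|^2&\le-\eps\|\nb w\|^2+C\eps\|v\|\|w\|_{H^1}+C(\|v\|+\|f\|)\|v\|\\
&\le C(\|v\|+\|f\|)\|v\| .
\end{align*}
Let $y(t)=\sup_{t'\le t}\|v(t')\|$.
By \eqref{weak}, \eqref{coer}, and Young's inequality,
\[
y(t)^2\les\Big(\|v(0)\|+\int_0^t\|f\|dt'\Big)^2+\int_0^ty^2dt' .
\]
Gronwall's inequality gives \eqref{energy}.
\end{proof}

\subsection{Diagonalization on Diophantine tori}

In this subsection, $d\ge2$ and $\al>d+2$.
We assume (D2), and also (D3) if $\al\le d+3$.
For distinct $k,j\in\G$, we write
\[
m=k+j,\qquad l=k-j,\qquad\dl_{kj}=|k|^\al-|j|^\al .
\]
Let $M$ be a large constant.
We call the pair $\{k,j\}$ \emph{close} if $|m|\ge M$ and $|l|^4\le|m|$.
For a close pair, $|k|\sim|j|\sim|m|$.
Since $|k|^2-|j|^2=m\cdot l$, the mean value theorem and (D2) give
\begin{equation}
|\dl_{kj}|\sim|m|^{\al-2}|m\cdot l|\ges|m|^{1+\gamma}|l|^{-d},\qquad\gamma:=\min\Big(1,\frac{\al-d-2}2\Big).
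\label{gap}
\end{equation}
We call a close pair \emph{resonant} if
\begin{equation}
|m\cdot l|\le|m|^{4-\al}|l|^{-d-1}.
\label{res}
\end{equation}
If $\al>d+3$ and $M$ is large, then (D2) shows that there is no resonant pair.
If $\al\le d+3$ and $M$ is large, then (D3) with $\eta=\al-d-2$ shows that each $k$ belongs to at most one resonant pair.

In the next proposition, $q_l$ is the form \eqref{defq} built from $r(t)$ and $b(t)$.

\begin{proposition}
\label{prop:diag}
Suppose that $\int b\,dx=0$ at all times and that
\[
\|a\|_{\Al^{d+2}}+\|c\|_{\Al^{d+2}}+\|\dt a\|_{\Al^d}+\|\dt c\|_{\Al^d}\le K .
\]
Let $M$ be sufficiently large in terms of $K$.
For every solution $v\in L^\infty_TL^2$ of \eqref{lin}, there is a function $z$ such that, at each time,
\begin{equation}
\|z\|\les\|v\|\les\|z\|+\|v\|_{H^{-1}},\qquad|\ft z(k)-\ft v(k)|\les\jb k^{-\gamma}\|v\|,
\label{zv}
\end{equation}
and
\begin{equation}
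\dt\ft z(t,k)=\lambda_k(t)\ft z(t,k)+\ft g(t,k),\qquad g=\Ol .
\label{eqz}
\end{equation}
If $k$ belongs to no resonant pair, then $\Re\lambda_k=-\eps|k|^2$.
If $\{k,j\}$ is resonant, then
\begin{equation}
\Re\lambda_k=-\eps|k|^2+\vartheta_k\frac{q_l(m)}{\dl_{kj}}\qquad\text{with }\ \frac14\le\vartheta_k(t)\le1 .
\label{rate}
\end{equation}
For $\eps=0$, the same holds on $[-T,0]$.
\end{proposition}

\begin{proof}
The operator $a\cdot\nb+\frac12\dv a$ has the matrix $i\beta_{kj}$, where
\[
\beta_{kj}:=\tfrac12(k+j)\cdot\ft a(k-j).
\]
For a pair that is not close, $|\beta_{kj}|\les_M\jb l^4|\ft a(l)|$.
Since $d+2\ge4$, these pairs contribute $\Ol$ to \eqref{lin}.

We first remove the non-resonant pairs and the term $c\cdot\nb\cj v$.
Set $Q_{kj}=-\beta_{kj}/\dl_{kj}$ if $\{k,j\}$ is close and not resonant, and $Q_{kj}=0$ otherwise. Set also
\[
Y_{kj}=-\frac{j\cdot\ft c(k-j)}{|k|^\al+|j|^\al}\quad(j\ne0),\qquad Y_{k0}=0 .
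\]
By \eqref{gap} and the failure of \eqref{res}, we have $|\dl_{kj}|\ges|m|^2|l|^{-d-1}$ whenever $Q_{kj}\neq0$. Hence
\[
|Q_{kj}|\les\frac{|l|^{d+1}|\ft a(l)|}{\jb k+\jb j},\qquad|Y_{kj}|\les\frac{|\ft c(l)|}{\jb k+\jb j}.
\]
The same bounds hold for $\dt Q$ and $\dt Y$, with $\dt a$ and $\dt c$ in place of $a$ and $c$.
It follows that $Q$ and $Y$ are bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$.
It also follows that $\dt Q$, $\dt Y$, $[\Delta,Q]$, and $[\Delta,Y]$ are bounded on $L^2$.

Let $w=v+Qv+Y\cj v$. The right-hand side of \eqref{lin} has $H^{-1}$ norm $\les\|v\|+\|f\|$. Therefore
\begin{align*}
(\dt+iD^\al-\eps\Delta)(Qv)&=i[D^\al,Q]v+\Ol,\\
(\dt+iD^\al-\eps\Delta)(Y\cj v)&=i(D^\al Y+YD^\al)\cj v+\Ol=-c\cdot\nb\cj v+\Ol .
\end{align*}
These identities are justified mode by mode: each row of $Q$ is finite, and $|Y_{kj}||j|^\al$ is square summable in $j$.
The matrix of $i[D^\al,Q]$ is $-i\beta_{kj}$ on the close non-resonant pairs, so these pairs are cancelled.
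In the remaining first-order terms we may replace $v$ by $w$, because $\|w-v\|_{H^1}\les\|v\|$.
We arrive at
\begin{equation}
\dt\ft w(k)=(-i|k|^\al+\mathcal D_k)\ft w(k)+i\beta_{kj}\ft w(j)+\ft{g_0}(k),\qquad g_0=\Ol,
\label{block}
\end{equation}
where $\mathcal D_k:=ik\cdot\ft a(0)-\eps|k|^2$.
The term with $\beta_{kj}$ is present only if $k$ belongs to a resonant pair $\{k,j\}$.
Since $\ft a(0)$ is real, $\Re\mathcal D_k=-\eps|k|^2$.

If $k$ belongs to no resonant pair, we set $\ft z(k)=\ft w(k)$ and $\lambda_k=-i|k|^\al+\mathcal D_k$.
Now let $\{k,j\}$ be resonant, and write $\dl=\dl_{kj}$. By \eqref{gap},
\begin{equation}
|\beta_{kj}/\dl|+|\beta_{jk}/\dl|\les|m|^{-\gamma}\jb l^{-2},\qquad|\dt\beta_{kj}/\dl|+|\dt\beta_{jk}/\dl|\les1 ,
\label{small}
\end{equation}
with constants independent of $M$.
We take $M$ so large that the first sum is at most $\frac18$.
Using the principal square root, set
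\[
\Omega:=\frac\dl2\Big(1+\frac{4\beta_{kj}\beta_{jk}}{\dl^2}\Big)^{1/2},\qquad
X:=-\frac{\beta_{kj}}{\Omega+\dl/2},\qquad
\ft z(k):=\ft w(k)+X\ft w(j).
\]
Then $|X|\le2|\beta_{kj}/\dl|\le\frac14$ and $|\dt X|\les1$.
The pairs are disjoint, so $\|z\|\sim\|w\|$. Together with \eqref{small} and the bounds on $Q$ and $Y$, this gives \eqref{zv}.

Put $\Sigma=\frac12(|k|^\al+|j|^\al)+\Omega$. From $\Omega^2=\dl^2/4+\beta_{kj}\beta_{jk}$, we get
\[
-|k|^\al+X\beta_{jk}=-\Sigma,\qquad\beta_{kj}-X|j|^\al=-X\Sigma .
\]
Thus \eqref{block} yields
\[
\dt\ft z(k)=(\mathcal D_k-i\Sigma)\ft z(k)+\big(\dt X+X(\mathcal D_j-\mathcal D_k)\big)\ft w(j)+\ft{g_0}(k)+X\ft{g_0}(j).
\]
By \eqref{res}, $|\mathcal D_j-\mathcal D_k|\les|l|+|m\cdot l|\les\jb l$.
So the coefficient of $\ft w(j)$ is bounded, by \eqref{small}.
This proves \eqref{eqz} with $\lambda_k=\mathcal D_k-i\Sigma$.

Finally, $\Re\lambda_k=-\eps|k|^2+\Im\Omega$.
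Since $r$ and $b$ are real, $\Im(\beta_{kj}\beta_{jk})=\frac12q_l(m)$. Hence
\[
\Im\Omega=\frac{\Im(\Omega^2)}{2\Re\Omega}=\frac{q_l(m)}{4\Re\Omega}.
\]
As $\frac12\le2\Re\Omega/\dl\le2$, we obtain \eqref{rate}.
\end{proof}

We now apply the linear results to the coefficients given by a solution.

\begin{proposition}
\label{prop:en}
In any of the cases of Theorem \ref{thm:wp}, let $\s>s_*$, and let $u$ solve \eqref{reg} with $\|u\|_{L^\infty_TH^\s}\le R$.
Then \eqref{energy} holds with $C=C(R)$ for every solution $v\in L^\infty_TH^1$ of \eqref{lin} with $a=a[u]$ and $c=c[u]$.
\end{proposition}

\begin{proof}
The coefficients $a$ and $c$ are bounded in $H^{\s-1}\subset\Al^1$.
Case (i) follows from Lemma \ref{lem:gauge}.
In case (ii), Lemma \ref{lem:alg} gives $b=\nb(\Phi(u))$.
Here $\Phi(u)$ is bounded in $H^\s\subset\Al^\al$, and $\dt u$ is bounded in $H^{\s-\al}\subset L^\infty$.
So Lemma \ref{lem:gauge} applies again.

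In cases (iii) and (iv), $H^{\s-1}\subset\Al^{d+2}$ and $H^{\s-\al}\subset\Al^{d+1}$.
By the chain rule, $a$ and $c$ satisfy the hypotheses of Proposition \ref{prop:diag} with $K=K(R)$.
We claim that $\Re\lambda_k\le C(R)$ for all $k$.
In case (iv), there is no resonant pair.
In case (iii), the quadratic form $q_l$ has bounded coefficients and vanishes on $l^\perp$.
Comparing $m$ with its projection onto $l^\perp$, we get $|q_l(m)|\les|m||m\cdot l|$.
By \eqref{gap}, $|q_l(m)/\dl_{kj}|\les|m|^{3-\al}\les1$, and the claim follows from \eqref{rate}.

Solving \eqref{eqz} and applying Minkowski's inequality, we obtain
\[
\|z(t)\|\les\|z(0)\|+\int_0^t(\|v\|+\|f\|)dt'.
\]
Now \eqref{energy} follows from \eqref{zv}, \eqref{weak}, and Gronwall's inequality.
\end{proof}

\subsection{Existence and estimates for the difference}

From now on we assume one of the cases of Theorem \ref{thm:wp}. Fix $\s\in(s_*,s)$ and $\rho>0$.

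Let $\phi$ be smooth with $\|\phi\|_{H^s}\le\rho$, and let $0<\eps\le1$.
The operator $e^{t(\eps\Delta-iD^\al)}$ maps $H^{\s-1}$ to $H^\s$ with norm $\les1+(\eps t)^{-1/2}$.
By the contraction principle and \eqref{moser}, the equation \eqref{reg} has a smooth solution $u^\eps$ with data $\phi$.
It continues as long as its $H^\s$ norm stays bounded.

Suppose that $\|u^\eps\|_{L^\infty_TH^\s}\le\rho+1$.
We apply Lemma \ref{lem:lin}, with $\ta$ running through a basis, then Proposition \ref{prop:en} and Gronwall's inequality. This gives
\begin{equation}
\|u^\eps\|_{L^\infty_TH^{s'}}\le C(\rho,s')(1+\|\phi\|_{H^{s'}})\qquad\text{for all }s'\ge s .
\label{tame}
\end{equation}
By \eqref{tame} with $s'=s$ and \eqref{holder}, we have $\|u^\eps(t)\|_{H^\s}\le\rho+C(\rho)t^\vartheta$.
A continuity argument shows that $u^\eps$ exists and satisfies \eqref{tame} on an interval $[0,T]$, where $T$ depends only on $\rho$.
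Letting $\eps\to0$ along a subsequence, we obtain a smooth solution of \eqref{fNLS} on $[0,T]$ that satisfies \eqref{tame}.

\begin{lemma}
\label{lem:diff}
If $u$ and $u'$ are solutions on $[0,T]$ whose norms in $L^\infty_TH^s$ are at most $R$, then
\[
\|u-u'\|_{L^\infty_TH^1}\le C(R)\|u(0)-u'(0)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{chain}, $v=\ta\cdot\nb(u-u')$ solves \eqref{lin} with $\eps=0$, $a=a[u]$, and $c=c[u]$.
The function $f$ is the sum of
\[
(a[u]-a[u'])\cdot\nb u'_\ta+(c[u]-c[u'])\cdot\nb\cj{u'_\ta}
\]
and the difference of the last two terms of \eqref{chain} for $u$ and $u'$.
Since $H^s\subset W^{2,\infty}$, we have $\|f\|\le C(R)\|u-u'\|_{H^1}$.
The same bound holds for $\|F(u,\nb u)-F(u',\nb u')\|$.
We estimate $v$ by Proposition \ref{prop:en}, and $\|u-u'\|$ by Duhamel's formula.
Gronwall's inequality completes the proof.
\end{proof}

In particular, solutions are unique.

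\subsection{Continuous dependence on initial data}

We use the approximation of Bona and Smith \cite{BS}, in the form given by frequency envelopes \cite{Tao}.

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $\|\phi\|_{H^s}\le\rho$.
For $n\ge0$, let $\phi_n$ be the part of $\phi$ with frequencies $|k|\le2^n$.
Put $\Delta_n\phi=\phi_n-\phi_{n-1}$, where $\phi_{-1}=0$.
Let $u_n$ be the smooth solution on $[0,T]$ with data $\phi_n$, and define
\[
\mathfrak c_n:=2^{-n}+\sum_{n'\ge0}2^{-|n-n'|}\|\Delta_{n'}\phi\|_{H^s}.
\]
The map $\phi\mapsto(\mathfrak c_n)$ is continuous from $H^s$ to $\ell^2$.
By \eqref{tame} and Lemma \ref{lem:diff},
\[
\|u_n-u_{n-1}\|_{L^\infty_TH^{s+1}}\les2^n\mathfrak c_n,\qquad\|u_n-u_{n-1}\|_{L^\infty_TH^1}\les2^{-(s-1)n}\mathfrak c_n .
\]
Since $s\ge2$, we get $\|\Delta_{n'}(u_n-u_{n-1})\|_{L^\infty_TH^s}\les2^{-|n-n'|}\mathfrak c_n$.
By Young's inequality, $u_n$ converges in $C([0,T];H^s)$ to a solution $u$ with data $\phi$, and
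\[
\|u-u_n\|_{L^\infty_TH^s}^2\les\sum_{n'>n}\mathfrak c_{n'}^2 .
\]
The right-hand side tends to zero uniformly for $\phi$ in a compact subset of $H^s$.
For fixed $n$, the map $\phi\mapsto u_n$ is continuous into $C([0,T];H^s)$, by interpolation between Lemma \ref{lem:diff} and \eqref{tame} with $s'=s+1$.
Hence $\phi\mapsto u$ is continuous.
\end{proof}

\begin{remark}
\label{rem:ex}
For the matrix in example (d), we have
\[
m^TGl=(m_1l_1+3m_2l_2)+\sqrt2\,(m_1l_2+m_2l_1).
\]
For $m,l\in\Z^2\setminus\{0\}$, the two brackets cannot both vanish, since $l_1^2\ne3l_2^2$.
Multiplying by the conjugate in $\Z[\sqrt2]$, we get $|m^TGl|\ges(|m||l|)^{-1}$.
So (D2) holds, and Theorem \ref{thm:wp} (iv) applies with $\al=6$.
\end{remark}

\section{Non-existence}
\label{sec:non}

For $R\in\N$, let $\El_R^+$ be the set of $\phi\in H^s$ that have a solution on $[0,1/R]$ with norm at most $R$ in $L^\infty H^s$.
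Define $\El_R^-$ in the same way with the interval $[-1/R,0]$.
These sets are closed, by the compactness statement after \eqref{holder}.
Their union is the set of all data that have a solution in at least one time direction.
The main result of this section is the following.

\begin{theorem}
\label{thm:int}
Assume one of the following.
\begin{enumerate}
\item[(i)] $1<\al<2$, $s>\frac d2+2$, and {\rm(C0)} fails.
\item[(ii)] $\al\ge2$, $s>\frac d2+2$, and {\rm(C3)} fails.
\item[(iii)] $\al\ge2$, $s>\frac d2+2$, $(\mathrm R_\al)$ and {\rm(C3)} hold, and {\rm(C1)} fails.
\item[(iv)] $d\ge2$, $d+2<\al\le d+3$, $s>s_2$, {\rm(D1)}--{\rm(D3)} and {\rm(C3)} hold, and {\rm(C2)} fails.
\end{enumerate}
Then there is a nonempty open set $U\subset H^s$ that contains no interior point of any of the sets $\El_R^\pm$.
If $F$ is real-analytic, then $U$ is dense.
\end{theorem}

By Lemmas \ref{lem:R} and \ref{lem:D}, these cases cover all those of Theorem \ref{thm:non}.
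The sets $\El_R^\pm\cap U$ are nowhere dense, so their union is meagre.
If $U$ is dense, then its complement is also nowhere dense.
This proves Theorem \ref{thm:non}.
By the Baire category theorem, some data have no solution, and \eqref{fNLS} is not well-posed.
Together with Theorem \ref{thm:wp}, this proves Theorems \ref{thm:all} and \ref{thm:ae}.

\subsection{A priori estimates}

Let $k_n\in\G$ satisfy $N_n:=|k_n|\to\infty$ and $k_n/N_n\to\ta$.
After passing to a subsequence, we may assume that the limit
\begin{equation}
\mu_j:=\lim_{n\to\infty}\frac{|k_n+j|^\al-|k_n|^\al}{N_n}
=\frac\al2\lim_{n\to\infty}N_n^{\al-3}\big(2k_n\cdot j+|j|^2\big)
\label{mu}
\end{equation}
exists in $[-\infty,\infty]$ for every $j\in\G$.
Let $S$ be the set of $j$ for which $\mu_j$ is finite.
Let $L^2_S$ be the space of $L^2$ functions with frequencies in $S$, and let $\Pi_S$ be the orthogonal projection onto it.
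For $\phi\in H^s$, we define the \emph{limiting operator}
\[
L_\phi:=-i\mu+i\,\Pi_S\,(\ta\cdot a[\phi])\,\Pi_S\qquad\text{on }L^2_S .
\]
Here $\mu$ is the self-adjoint Fourier multiplier with symbol $\mu_j$, and $\ta\cdot a[\phi]$ acts by multiplication.
The second term is bounded, so $L_\phi$ generates a group.

\begin{proposition}
\label{prop:lim}
Let $\al>1$ and $s>\frac d2+2$.
If $\phi$ is an interior point of $\El_R^\pm$, then every limiting operator satisfies
\[
\sup_{\pm\tau\ge0}\|e^{\tau L_\phi}\|_{L^2_S\to L^2_S}<\infty .
\]
\end{proposition}

\begin{proof}
We treat $\El_R^+$; the other sign is identical.
Suppose that $\El_R^+$ contains the ball of radius $2\rho$ about $\phi$.
Let $g\in L^2_S$ be a trigonometric polynomial with $\|g\|=1$. For large $n$,
\[
\phi_n:=\phi+\rho N_n^{-s}e^{ik_n\cdot x}g\in\El_R^+ .
\]
Let $u_n$ be a corresponding solution, and set $v_n=\jb D^{s-1}\ta\cdot\nb u_n$.
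Then $\|v_n(t)\|\le R$.
By Lemma \ref{lem:lin}, $v_n$ solves \eqref{lin} with $\eps=0$ and with right-hand sides $f_n$ bounded in $L^\infty L^2$.

Fix $\tau_0>0$. For $0\le\tau\le\tau_0$ and $t=\tau/N_n$, define
\[
w_n(\tau,j):=e^{i|k_n|^\al t}\,\ft{v_n}(t,k_n+j),\qquad
\wt w_n(\tau,j):=e^{i|k_n|^\al t}\,\ft{\cj{v_n}}(t,k_n+j).
\]
Both are bounded by $R$ in $L^\infty([0,\tau_0];\ell^2)$, and $w_n(0,j)\to i\rho\,\ft g(j)$.
We have $\phi_n\to\phi$ in $H^\s$ for $\s<s$.
By \eqref{holder}, $a[u_n(\tau/N_n)]\to a[\phi]$ and $c[u_n(\tau/N_n)]\to c[\phi]$ in $\Al^1$, uniformly in $\tau$.
Hence, for each fixed $j$, uniformly in $\tau$,
\begin{equation}
\begin{aligned}
\partial_\tau w_n(j)={}&-i\frac{|k_n+j|^\al-|k_n|^\al}{N_n}w_n(j)+i\sum_l\ta\cdot\ft{a[\phi]}(l)\,w_n(j-l)\\
&+i\sum_l\ta\cdot\ft{c[\phi]}(l)\,\wt w_n(j-l)+o(1).
\end{aligned}
\label{resc}
\end{equation}
The complex conjugate of \eqref{lin} gives
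\begin{equation}
\partial_\tau\wt w_n(j)=i\frac{|k_n+j|^\al+|k_n|^\al}{N_n}\wt w_n(j)+O(1).
\label{resc2}
\end{equation}

Pass to a subsequence along which $w_n\to w$ and $\wt w_n\to\wt w$ weak-$*$ in $L^\infty([0,\tau_0];\ell^2)$.
Since $\al>1$, the coefficient in \eqref{resc2} tends to infinity.
Dividing by it and taking the limit in distributions, we find $\wt w=0$.
In the same way, \eqref{resc} gives $w(j)=0$ for $j\notin S$.
For $j\in S$, the functions $w_n(\cdot,j)$ are uniformly Lipschitz, so they converge uniformly.
Therefore $\|w(\tau)\|_{\ell^2}\le R$ for every $\tau$, and we can pass to the limit in \eqref{resc} and in the initial condition.

It follows that $w$ is the sequence of Fourier coefficients of a bounded solution of Duhamel's equation for $L_\phi$, with data $i\rho g$.
Such a solution is unique, so it equals $i\rho e^{\tau L_\phi}g$.
We conclude that $\|e^{\tau L_\phi}g\|\le R/\rho$.
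Since $\tau_0$ and $g$ are arbitrary, the proof is complete.
\end{proof}

\begin{lemma}
\label{lem:jensen}
Suppose that $\al<3$ or that $S=\{0\}$.
Let $g$ have frequencies in $\{j:\mu_j=0\}$, and let $\|g\|=1$. Then, for all $\tau\in\R$,
\[
\|e^{\tau L_\phi}g\|^2\ge\exp\Big(-2\tau\int\ta\cdot b[\phi]\,|g|^2dx\Big).
\]
\end{lemma}

\begin{proof}
If $\al<3$, then $\mu_j=\al\lim N_n^{\al-3}k_n\cdot j$ by \eqref{mu}.
So in both cases $S$ is a subgroup, and $\mu_j=y\cdot j$ on $S$ for some $y\in\R^d$.
Hence $L_\phi=-y\cdot\nb+iV$, where $V$ is the function $\Pi_S(\ta\cdot a[\phi])$.
Note that $\Im V=\Pi_S(\ta\cdot b[\phi])$.
The function $g$ is invariant under translations in the direction $y$, and so
\[
|e^{\tau L_\phi}g(x)|^2=|g(x)|^2\exp\Big(-2\int_0^\tau\Im V(x-\tau'y)\,d\tau'\Big).
\]
Apply Jensen's inequality to the probability measure $|g|^2dx$.
This measure is invariant under the same translations, and $|g|^2$ has frequencies in $S$.
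The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}

In each case, $U$ will be the set where a certain continuous functional on $H^s$ does not vanish.
If $F$ is real-analytic, then this functional is real-analytic along every real line in $H^s$.
Considering the line through a given point and a point of $U$, we see that $U$ is dense.

\medskip
\noindent\emph{Case} (i).
Choose $x_0$ such that $U:=\{\phi:b[\phi](x_0)\ne0\}$ is nonempty.
Let $\phi\in U$, fix a sign, and choose a unit vector $\ta$ with $\pm\ta\cdot b[\phi](x_0)<0$.
Take any sequence $k_n$ with limiting direction $\ta$.
Since $\al<2$, we have $S=\G$ and $\mu=0$.
Lemma \ref{lem:jensen}, with $g$ supported near $x_0$, shows that $e^{\tau L_\phi}$ is unbounded for $\pm\tau\ge0$.
By Proposition \ref{prop:lim}, $\phi$ is not an interior point of $\El_R^\pm$.

\medskip
\noindent\emph{Case} (ii).
Let $U:=\{\phi:\int b[\phi]dx\ne0\}$.
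For $\phi\in U$, choose a unit vector $\ta$ such that $\pm\ta\cdot\int b[\phi]dx<0$ and $\ta\cdot j\ne0$ for all $j\in\G\setminus\{0\}$.
If $\al>2$, then $S=\{0\}$ by \eqref{mu}.
So Lemma \ref{lem:jensen} applies with $g=1$ for every $\al\ge2$, and we conclude as in case (i).

\medskip
\noindent\emph{Case} (iii).
By Lemma \ref{lem:alg}, one of the matrices $b_{p^\nu}$ is not a multiple of the identity at some point.
Thus $d\ge2$, and there are orthogonal unit vectors $\ta_0$ and $e$ for which
\[
U:=\{\phi:\ta_0\cdot b_{p^\nu}[\phi](0)\,e\ne0\}
\]
is nonempty. Let $\phi_0\in U$ be smooth.
We construct data $\phi$, arbitrarily close to $\phi_0$, for which some group $e^{\tau L_\phi}$ is unbounded in both time directions.
By Proposition \ref{prop:lim} and the density of smooth functions, this is enough.

Choose a real function $\chi\in C^\infty(\TG)$ such that
\[
\kappa:=\int\chi\;\ta_0\cdot a_{p^\nu}[\phi_0]\,e\,dx
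\]
is not real.
Let $l_0$ run through a sequence of primitive vectors of $\G$ with $|l_0|\to\infty$ and $l_0/|l_0|\to e$.
For each $l_0$, choose a unit vector $\ta\perp l_0$ such that
\begin{equation}
\ta^\perp\cap\G=\Z l_0,
\label{prim}
\end{equation}
in such a way that $\ta\to\ta_0$.
This is possible because \eqref{prim} excludes only countably many proper subspaces of $l_0^\perp$.
Set
\[
l:=2l_0,\qquad\eta:=|l|^{-s},\qquad\phi:=\phi_0+2i^{\nu-1}\frac{\eta}{|l|}\,\chi\sin(l\cdot x).
\]
Then $\|\phi-\phi_0\|_{H^s}\les|l|^{-1}$.
Below, $o(\eta)$ refers to the limit $|l_0|\to\infty$.

By Taylor's formula,
\[
\ta\cdot a[\phi]=\ta\cdot a[\phi_0]+2\eta\,\chi\,\big(\ta_0\cdot a_{p^\nu}[\phi_0]\,e\big)\cos(l\cdot x)+o(\eta)\qquad\text{in }L^\infty .
\]
The projection $\Pi_{\Z l_0}$ is an average over a subtorus, so it is a contraction on $L^\infty$.
It commutes with multiplication by $\cos(l\cdot x)$.
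It maps a fixed smooth function to its mean, up to an error smaller than any power of $1/|l_0|$. Therefore
\begin{equation}
\Pi_{\Z l_0}(\ta\cdot a[\phi])=V_0+2\eta\kappa\cos(l\cdot x)+o(\eta)\qquad\text{in }L^\infty,
\label{pot}
\end{equation}
where $V_0=\ta\cdot\int a[\phi_0]dx$ is real by (C3).

For each $l_0$, let $m_n$ be given by $(\mathrm R_\al)$ for $l_0$ and $\ta$, and set $k_n=m_n-l_0$.
For $j=hl_0$ with $h\in\Z$, we have
\begin{equation}
2k_n\cdot j+|j|^2=2h\,m_n\cdot l_0+h(h-2)|l_0|^2 .
\label{hill}
\end{equation}
In particular, $\mu_0=\mu_l=0$.

Suppose first that $2\le\al<3$.
For $g=2^{-1/2}(1\pm e^{il\cdot x})$, \eqref{pot} gives
\[
\int\ta\cdot b[\phi]\,|g|^2dx=\pm\eta\Im\kappa+o(\eta).
\]
By Lemma \ref{lem:jensen}, the group is unbounded in both directions when $l_0$ is large.

Suppose next that $\al\ge3$.
By \eqref{mu} and \eqref{prim}, $S\subset\Z l_0$.
By \eqref{hill}, if $\al>3$, then $S=\{0,l\}$.
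If $\al=3$, then $S=\Z l_0$ and $\mu_{hl_0}=\frac32h(h-2)|l_0|^2$.
In both cases, the kernel of $\mu$ is spanned by $1$ and $e^{il\cdot x}$, and the rest of its spectrum is at distance at least $|l_0|^2$ from zero.
Let $\Pi$ be the orthogonal projection onto this kernel. By \eqref{pot},
\[
L_\phi=iV_0-i(\mu-W),\qquad W=O(\eta),\qquad\Pi W\Pi=\eta\kappa\begin{pmatrix}0&1\\1&0\end{pmatrix}+o(\eta).
\]
The Riesz projection $\Pi'$ of $\mu-W$ for the unit circle satisfies $\Pi'-\Pi=O(\eta)$, by the Neumann series.
So $\Pi$ maps the range of $\Pi'$ isomorphically onto the kernel of $\mu$.
For $g$ in the range of $\Pi'$, we have
\[
\Pi(\mu-W)g=-\Pi W\Pi g+O(\eta^2\|g\|).
\]
Hence $\mu-W$ has two eigenvalues $\pm\eta\kappa+o(\eta)$.
Consequently, $L_\phi$ has eigenvalues with real parts $\pm\eta\Im\kappa+o(\eta)$.
When $l_0$ is large, the group is again unbounded in both directions.

\medskip
\noindent\emph{Case} (iv).
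Choose $l\in\G\setminus\{0\}$ and a unit vector $\ta\perp l$ such that
\[
U:=\{\phi:q_l[\phi](\ta)\ne0\}
\]
is nonempty.
Suppose that $\El_R^+$ contains the ball of radius $2\rho$ about some $\phi\in U$.

Let $m_n\in l+2\G$ be given by (D1), and consider the pair of frequencies $\frac12(m_n\pm l)\in\G$.
We have $m_n\cdot l=o(|m_n|^{1-d})$ and $1-d\le4-\al$.
So, for any fixed $M$, this pair is resonant when $n$ is large. By \eqref{gap}, its gap satisfies
\begin{equation}
0<|\dl_n|=o(|m_n|^2).
\label{gap2}
\end{equation}
We label the two frequencies $k_n$ and $j_n$ so that $\dl_n=|k_n|^\al-|j_n|^\al$ has the sign of $q_l[\phi](\ta)$.
Note that $q_{-l}=q_l$.

For large $n$, the data $\phi_n:=\phi+\rho|k_n|^{-s}e^{ik_n\cdot x}$ belong to $\El_R^+$.
Let $u_n$ be corresponding solutions, and let $v_n=\jb D^{s-1}\ta\cdot\nb u_n$.
Since $s>s_2$ and (C3) holds, Lemma \ref{lem:lin} and Proposition \ref{prop:diag} apply with constants independent of $n$, as in the proof of Proposition \ref{prop:en}.
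Let $z_n$ be the function so obtained.

We have $\phi_n\to\phi$ in $H^\s$ for $\s<s$.
By \eqref{holder}, there is $t_0\in(0,1/R]$ such that
\[
\Big|q_l[u_n(t)]\Big(\frac{m_n}{|m_n|}\Big)-q_l[\phi](\ta)\Big|\le\frac12\big|q_l[\phi](\ta)\big|
\]
for $0\le t\le t_0$ and large $n$. By \eqref{rate} and \eqref{gap2}, on this interval,
\[
\Re\lambda_{k_n}(t)\ge\Lambda_n:=\frac{|m_n|^2\,|q_l[\phi](\ta)|}{8|\dl_n|}\longrightarrow\infty .
\]
Solving \eqref{eqz} backward from $t_0$, we obtain
\[
|\ft{z_n}(0,k_n)|\le e^{-\Lambda_nt_0}\|z_n(t_0)\|+C\int_0^{t_0}e^{-\Lambda_nt}dt\longrightarrow0 .
\]
On the other hand, \eqref{zv} gives
\[
\ft{z_n}(0,k_n)=\ft{v_n}(0,k_n)+o(1)\longrightarrow i\rho .
\]
This is a contradiction.
For $\El_R^-$, we exchange $k_n$ and $j_n$. Then $\Re\lambda_{k_n}\le-\Lambda_n$ on $[-t_0,0]$, and the same argument applies.
This completes the proof of Theorem \ref{thm:int}.
\qed

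\end{document}
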